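# Ballistic transport of interacting bosons and fermions released into the vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** When half of a lattice of non-interacting atoms is emptied, fermions develop a quasi steady-state current while the current of a Bose condensate dies out. We show that any repulsion removes this distinction in the continuum, because a positive pressure is enough to sustain a current. Consider a guided gas of either statistics, at any temperature and density, with a repulsive finite-range interaction of any strength. We prove that the number of transferred atoms is bounded above and below by multiples of the elapsed time, uniformly in the system size. The same holds between two reservoirs at equal temperature and different pressures. No integrability, ergodicity, or local equilibrium is assumed. For the weakly interacting Bose-Hubbard chain we derive the current itself, $8nc/27$ for filling $n$ and sound speed $c$, over a diverging window of times. The relative fluctuations of the transferred number vanish in this window.

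---

An ultra-cold cloud is isolated and contains finitely many atoms, so any current in it must be produced by its own dynamics. Chien, Zwolak, and Di Ventra [1] studied a simple way of doing this within the micro-canonical picture of transport [2]: a gas is prepared in a lattice and the atoms in the right half are removed. Without interactions, they found that fermions carry a quasi steady-state current (QSSC) for a time proportional to the system size. The current of a zero-temperature condensate instead decays as $t^{-1/2}$. They left open what interactions do to this distinction.

For free and integrable chains, long-time currents are known in detail from exact solutions [3] and generalized hydrodynamics [4]. Much less is established for generic interactions. Simulations show a QSSC in the Bose-Hubbard superfluid after a phase quench [5]. The Gross-Pitaevskii equation has dam-break solutions [6] related to Ritter's flow of shallow water [7].

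The closest general result is due to Doyon [8], who used momentum balance to bound the steady current from below by the pressure difference of two reservoirs. His argument assumes the existence of a steady state, a Lieb-Robinson bound, and a regularity condition on the evolving pressure that is hard to verify. The derivation of Euler's equations by Nachtergaele and Yau [9] assumes ergodicity. The unconditional derivations of Ref. [10] concern smooth flows of continuum bosons in scaling limits.

Here we prove ballistic transport at a fixed, generic interaction with no assumption on the dynamics. The idea is that a reservoir can be driven out of equilibrium only by the free energy that escaping atoms release. If few atoms escape, the reservoir keeps its pressure and builds up more momentum than this free energy allows. We then turn to the lattice, where momentum is not conserved, and determine the current at weak coupling.

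We set $\hbar=m=k_B=1$. Consider first identical bosons or fermions in a guide $\mathbb R\times\Sigma$ with longitudinal coordinate $x$. The cross-section $\Sigma$ is a fixed flat torus of any dimension, or a point for a 1D gas. The Hamiltonian is
$$H=K+W=\sum_\alpha \frac{p_\alpha^2}{2}+\sum_{\alpha<\beta}V(r_\alpha-r_\beta).$$
The potential $V\ge0$ is even and $C^2$, vanishes for $|x|\ge R$, and has $V(0)>0$. For $T\geq0$, the free energy of a Fock-space state $\varrho$ with entropy $S$ is
$$F(\varrho)=\operatorname{Tr}\varrho\,(H-\mu N)-TS(\varrho).$$
Let $\Omega(\ell)$ be its minimum between hard walls a distance $\ell$ apart. The minimizer is the Gibbs state, or at $T=0$ the uniform mixture of ground states. The pressure, integrated over $\Sigma$, is $P=-\lim_{\ell\to\infty}\Omega(\ell)/\ell$. We assume $T>0$ or $\mu>0$, so that the gas is not empty.

The gas starts in equilibrium in $-L<x<L$. A laser then removes atoms, leaving a smooth survival amplitude that equals $1$ for $x\le-1$ and $0$ for $x\ge0$. (A sharp edge would have infinite energy.) The remaining atoms evolve in $x>-L$, with the empty side unbounded. Let $Q(t)$ be the mean number that have crossed $x=0$.

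**(A)** *There is a constant $C$, independent of $L$ and $t$, such that*
$$t/C\le Q(t)\le Ct\qquad\text{for } C\le t\le L/C .\tag{1}$$
*The same holds if equilibrium gases at a common temperature are prepared in $(-L,0)$ and $(R,L)$, with chemical potentials $\mu>\mu'$ and pressures $P>P'$, and then evolve in $(-L,L)$.*

The time-averaged current therefore stays positive for a time proportional to $L$, and for all large times when $L\to\infty$ first. The ideal condensate of Ref. [1] is exceptional in having zero pressure.

For the lattice we take the Bose-Hubbard chain on the sites $j>-L$, with hopping $\tilde t=1/2$ and $b_{-L}=0$:
$$H=K+W=\frac12\sum_j|g_j|^2+\frac U2\sum_j b_j^{\dagger2}b_j^2 .$$
Here $g_j=b_{j+1}-b_j$ and $|O|^2=O^\dagger O$. Initially $N=nL$ atoms, with $n\le1$, occupy one real orbital on $(-L,0]$. It is flat except in two edge layers of width $w\geq1$, where it goes smoothly to zero. Let $c=\sqrt{Un}$ and $\xi=1/c$, and let $N_R$ count the atoms at $j>0$.

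**(B)** *Take any sequence of systems with*
$$U/n\to0,\qquad L/\xi\to\infty,\qquad nU^{7/4}L^2\to0,\qquad \xi^2/L\ll w\ll L .\tag{2}$$
*For $t=\tau L/c$ with fixed $0<\tau\le1/2$,*
$$\frac{\langle|N_R(t)-It|\rangle}{It}\to0,\qquad I=\frac8{27}\,nc .\tag{3}$$
*If in addition $UL\to\infty$, the edges may be perfectly sharp.*

At fixed filling, Eq. (3) covers the times $U^{-1}\ll t\ll U^{-11/8}$, far beyond the interaction time $1/(Un)$. The conditions for a sharp edge can be met whenever $U\ll n\ll U^{1/4}$.

We begin the proof of (A) with some static estimates. Below, $C$ denotes constants that depend only on $V$, $\Sigma$, $T$, and the chemical potentials. We write $\rho(x)$ and $j(x)$ for the mean density and current integrated over $\Sigma$.

Let $N_k$ count the atoms in the slab $k\le x<k+1$. For an interval $B$, let $Y_B$ be the kinetic energy in $B$ plus $\sum_kN_k^2$, summed over the slabs that meet $B$. The number of atoms in $B$ obeys
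$$\langle N_B\rangle\le\langle Y_B\rangle,\qquad \langle N_B\rangle^2\le(|B|+2)\langle Y_B\rangle .\tag{4}$$
Each slab is a finite union of cells inside which $V\ge V(0)/2$. This gives the usual superstability bound [11],
$$\sum_kN_k^2\le C(W+N).\tag{5}$$
Hence, between walls $\ell\ge1$ apart, $H-\mu N\ge Y/C+K/2+N-C\ell$, where $Y$ refers to the whole segment. The ideal gas with Hamiltonian $K/2+N$ has free energy at least $-C\ell$, so
$$F\ge\langle Y\rangle/C-C\ell .\tag{6}$$

To cut a state in two we use geometric localization [12]. For smooth functions of $x$ with $\chi_1^2+\chi_2^2=1$, the isometry $\psi\mapsto(\chi_1\psi,\chi_2\psi)$ lifts to Fock space. It produces two marginals $\varrho_1,\varrho_2$, whose reduced density matrices are those of $\varrho$ multiplied by $\chi_i$ in every argument. The laser replaces $\varrho$ by such a marginal.

Under this cut the particle numbers add up to the original one. The kinetic energies add up to $\langle K\rangle+\frac12\int(\chi_1'^2+\chi_2'^2)\rho$. The interaction energies add up to at most $\langle W\rangle$, since $V\ge0$. The entropy is subadditive. Therefore
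$$F(\varrho_1)+F(\varrho_2)\le F(\varrho)+\tfrac12\int(\chi_1'^2+\chi_2'^2)\rho .\tag{7}$$

Suppose a state in a segment of length $\ell$ has $F\le\Omega(\ell)+X$. We claim that for every interval with $|B|\ge1$,
$$\langle Y_B\rangle\le C(X+|B|),\tag{8}$$
with no dependence on $\ell$. Choose $\chi_1=1$ on the slabs meeting $B$ and supported in the concentric interval $3B$, with $|\chi_i'|\le C/|B|$. Use Eq. (6) for $\varrho_1$ and $F(\varrho_2)\ge\Omega(\ell)$. Then Eqs. (4) and (7) give
$$\langle Y_B\rangle\le C(X+|B|)+C|B|^{-2}\langle Y_{3B}\rangle .$$
Once $|B|$ exceeds a fixed constant, the last coefficient is below $1/6$. Iterating over $B,3B,9B,\dots$ gives a convergent series and proves Eq. (8). Shorter intervals follow by inclusion.

Two gases placed a distance $R$ apart do not interact, so $\Omega(\ell+\ell'+R)\le\Omega(\ell)+\Omega(\ell')$. Conversely, cutting an equilibrium state with an overlap of unit width and using Eq. (8) gives
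$$\Omega(\ell+\ell'+1)\ge\Omega(\ell+1)+\Omega(\ell'+1)-C .$$
Thus $\Omega(\ell-R)$ is subadditive and $\Omega(\ell+1)-C$ is superadditive. By Fekete's lemma $P$ exists and
$$-P(\ell+R)\le\Omega(\ell)\le-P\ell+C .\tag{9}$$
For a non-empty gas $\Omega(\ell)<0$ at large $\ell$, so $P>0$. We define the *excess* of a state in a segment of length $\ell$ as
$$X=F+P(\ell+R)+1 .$$
It is at least $1$, and Eq. (8) holds with this $X$.

Next we show that a small excess fixes the stress. Let $v(x)=u(x/\Lambda)$, where $u$ is a fixed smooth function rising from $0$ at $-1$ to $1$ at $-1/2$. The momentum $M=\int vj$ obeys the virial identity
$$\dot M=\Pi-\tfrac14\int v'''\rho,\tag{10}$$
where
$$\Pi=\Big\langle\sum_\alpha p_{x,\alpha}v'(x_\alpha)p_{x,\alpha}-\sum_{\alpha<\beta}[v(x_\alpha)-v(x_\beta)]\,\partial_xV(r_\alpha-r_\beta)\Big\rangle .$$

Take $\Lambda$ large and $L\ge2\Lambda$, and consider a state in $(-L,1)$ with excess $X\le\Lambda$. Following the scaling argument for the virial pressure [13], apply the unitary point transformation $\phi(x)=x-\lambda\Lambda v(x)$, with $|\lambda|$ small. It preserves $N$ and $S$ and shortens the segment by $\lambda\Lambda$. In the energy it makes the replacements
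$$|\partial_x\psi|^2\to\phi'^{-2}\Big|\partial_x\psi-\frac{\phi''}{2\phi'}\psi\Big|^2,\qquad x_\alpha-x_\beta\to\phi(x_\alpha)-\phi(x_\beta).$$
We have $\phi'-1=O(\lambda)$ and $\phi''=O(\lambda/\Lambda)$. Only pairs with $|x_\alpha-x_\beta|\le2R$ near the support of $v'$ are affected. By Taylor expansion, the energy therefore changes by $\lambda\Lambda\Pi$, up to an error $C(\lambda^2+|\lambda|/\Lambda)\langle Y_{(-2\Lambda,0)}\rangle$.

The new excess is still positive, so Eq. (8) gives
$$X+\lambda\Lambda(\Pi-P)+C(\lambda^2\Lambda+1)\ge0 .$$
Taking $\lambda$ of either sign and proportional to $\sqrt{X/\Lambda}$, we obtain
$$|\Pi-P|\le C\sqrt{X/\Lambda}.\tag{11}$$

We now follow the released gas over the times $0\le s\le t$. Equation (7), applied to the laser, and Eqs. (8) and (9) give
$$F(\varrho(s))=F(\varrho(0))\le\Omega(2L)-\Omega(L+1)+C\le-PL+C .\tag{12}$$
The initial state is invariant under time reversal, so $M(0)=0$.

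Cut an arbitrary state $\varrho$ across the layer $0<x<1$. Then $\varrho_1$ lives in $(-L,1)$, $\varrho_2$ lives in $x>0$, and the last term of Eq. (7) is at most $CQ$. To bound the entropy of $\varrho_2$, compare it with an ideal gas on $x>0$ with one-body Hamiltonian $p^2/4+h+\varepsilon x/t$, where $h\ge1$ and $0<\varepsilon\le1$. By the Golden-Thompson inequality, this gas has free energy at least $-C(t/\varepsilon)e^{-h/T}$, which is read as zero at $T=0$. Spending half of $\langle H\rangle_{\varrho_2}$ on this comparison gives
$$X(\varrho_1)+\tfrac12\langle H\rangle_{\varrho_2}\le F(\varrho)+PL+Z_{h,\varepsilon},\tag{13}$$
$$Z_{h,\varepsilon}=C\Big[1+hQ+\frac\varepsilon t\int_0^\infty x\rho\,dx+\frac t\varepsilon e^{-h/T}\Big].$$

For the upper bound in Eq. (1), let $Z=Z_{1,1}$ and $m(s)=t^{-1}\int_1^\infty(x-1)\rho\,dx$. By Eqs. (12) and (13), both $X(\varrho_1)$ and $\langle H\rangle_{\varrho_2}$ are at most $CZ$. Equation (4), together with Eq. (8) for $\varrho_1$ and Eq. (5) for $\varrho_2$, then gives $\langle N_{(0,t+1)}\rangle\le C\sqrt{tZ}$. Since $Q\le m+\langle N_{(0,t+1)}\rangle$, we get
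$$Z\le C(t+m+\sqrt{tZ}),\qquad\text{and hence}\qquad Z\le C(t+m).$$
The continuity equation and the Cauchy-Schwarz inequality give
$$\dot m=\frac1t\int_1^\infty j\,dx\le\frac1t\sqrt{2Q\langle H\rangle_{\varrho_2}}\le\frac Ct(t+m).$$
As $m(0)=0$, Gronwall's lemma yields, for all $s\le t$,
$$Q\le C_1t,\qquad X(\varrho_1)\le C_1t,\qquad\int_0^\infty x\rho\,dx\le C_1t^2 .\tag{14}$$

For the lower bound, take $\Lambda$ to be a fixed multiple of $t$, so large that Eqs. (11) and (14) give $\Pi\ge3P/4$ for all $s\le t$. This step requires $t\le L/C$. The stress is the same in $\varrho$ and $\varrho_1$, because it involves only atoms at $x<0$. The last term of Eq. (10) is $O(t^{-2})$, so for large $t$
$$M(t)\ge Pt/2 .$$

Now boost $\varrho(t)$ with the unitary $\exp[-i\eta\sum_\alpha\int_{-L}^{x_\alpha}v]$. The density and entropy are unchanged, and the free energy changes by
$$\delta F=-\eta M+\tfrac12\eta^2\int v^2\rho .\tag{15}$$
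By Eqs. (8) and (14), $\int v^2\rho\le C_2t$. Equation (13) also applies to the boosted state, and its left side is positive. Choosing $\eta=P/(2C_2)$ and using Eq. (12), we find
$$Z_{h,\varepsilon}(t)\ge\frac{P^2}{8C_2}\,t-C\qquad\text{for all }h,\varepsilon .$$
By Eq. (14), we can fix $\varepsilon$ small and then $h$ large so that the last two terms of $Z_{h,\varepsilon}$ contribute at most $P^2t/(16C_2)$. What remains is $Q(t)\ge t/C$ for large $t$.

With a second reservoir, $Q$ is the increase of the number at $x>0$. Make the same cut, measure the excess of $\varrho_2$ with $\mu'$ and $P'$, and let $X$ be the sum of the two excesses. Conservation of $F$ and Eqs. (7) and (9) give
$$X\le(\mu-\mu')Q+C+C\langle N_{(0,1)}\rangle .$$
The last term is at most $C\sqrt X$ by Eqs. (4) and (8). Allowing for a boost, we therefore have
$$0\le X\le2[(\mu-\mu')Q+\delta F]+C .\tag{16}$$

Redefine $m=\int\omega\,[\rho(s)-\rho(0)]$, where $\omega$ rises linearly from $0$ at $x=1$ to $1$ at $x=t+1$ and is constant elsewhere. Equations (4) and (8) give $Q\le m+C\sqrt{t(X+t)}$ and $|\dot m|\le C(X+t)/t$. With $\delta F=0$ in Eq. (16), Gronwall's lemma again bounds $X$ and $Q$ by $Ct$.

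Finally, take $v(x)=u(-|x|/\Lambda)$. Equation (11), applied on each side, gives $\dot M\ge(P-P')/2$ when $\Lambda$ is a large multiple of $t$. Equations (15) and (16) with a small fixed $\eta$ then give $Q(t)\ge t/C$. This completes the proof of (A).

On the lattice the momentum balance acquires an umklapp force. Let
$$n_j=b_j^\dagger b_j,\qquad J_j=\frac{b_j^\dagger b_{j+1}-\text{h.c.}}{2i},\qquad \bar b_j=\frac{b_j+b_{j+1}}2,\qquad D_j=\frac{b_{j+1}-b_{j-1}}2 .$$
Away from the wall, the Heisenberg equations are exactly
$$\dot n_j=J_{j-1}-J_j,\qquad\dot J_j=\Pi_j-\Pi_{j+1}+\Gamma_j,\tag{17}$$
with
$$\Pi_j=|D_j|^2-\tfrac14(n_{j+1}-2n_j+n_{j-1})+\tfrac U2b_j^{\dagger2}b_j^2,\qquad \Gamma_j=\tfrac U2\big[(\bar b_jg_j)^\dagger g_j^2+\text{h.c.}\big].$$

From here on, constants may depend on $\tau$, and $o(\cdot)$ refers to the limit (2). The energy scale is $E=nc^2L$. Initially $\langle K\rangle\le Cn/w=o(E)$ and $\langle W\rangle=E/2+o(E)$. At all times, therefore, $\langle K\rangle,\langle W\rangle\le E$ and $\sum_j|\langle J_j\rangle|\le CcN$.

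To bound $\Gamma_j$ we use the conservation of $\langle H^2\rangle$, in the manner of Ref. [14]. In the initial product state, $\langle K^2\rangle\le C(n^2/w^2+n/w^3)$ and $\langle W^2\rangle\le CU^2(n^4L^2+n^2L)$. Hence $\langle H^2\rangle\le CE^2/n$.

Write $K=\sum_\alpha K_\alpha$, and let $W_\alpha$ be the interaction of atom $\alpha$ with all the others. The positive operators $K_\alpha$ and $W-W_\alpha$ commute, and $(K_\alpha+W_\alpha)^2\ge0$. Expanding $H^2$ then gives
$$\sum_{\alpha\ne\beta}K_\alpha K_\beta\le H^2+\sum_\alpha W_\alpha^2\le H^2+2UNW .$$
Since $UNE=E^2/n$, the evolving state $\Psi$ satisfies
$$\mathcal B\equiv\sum_{i,j}\|g_ig_j\Psi\|^2=4\Big\langle\sum_{\alpha\ne\beta}K_\alpha K_\beta\Big\rangle\le CE^2/n .$$

Apply the discrete Sobolev inequality
$$\sup_i\|b_i\Phi\|^2\le2\Big(\sum_i\|b_i\Phi\|^2\Big)^{1/2}\Big(\sum_i\|g_i\Phi\|^2\Big)^{1/2}$$
to $\Phi=g_j\Psi$ and sum over $j$. This gives $\sum_j\|\bar b_jg_j\Psi\|^2\le C(NE\mathcal B)^{1/2}$. By the Cauchy-Schwarz inequality,
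$$\sum_j|\langle\Gamma_j\rangle|\le CU(NE)^{1/4}\mathcal B^{3/4}\le Cnc^2\cdot nU^{7/4}L^2=o(nc^2).\tag{18}$$
The total umklapp force is thus small compared with the pressure $nc^2/2$.

We now compare the gas with a smoothed Ritter flow through a modulated energy, a method from the analysis of fluid limits and rarefaction waves [15,16]. Fix $0<\sigma<1/4$. Let $\zeta(x,s)$ solve $\zeta_s+\zeta\zeta_x=0$, where subscripts $x$ and $s$ denote derivatives. Its initial value is $c$ times a fixed smooth non-decreasing function of $x/(ct)$. It equals $-c$ for $x\le-4\sigma ct$ and $2c$ for $x\ge0$, and has slope at most $1/(\sigma t)$. The fields
$$v=\tfrac23(\zeta+c),\qquad\nu=\tfrac19(2c-\zeta)^2$$
are smooth on the scale $L$ and satisfy
$$v_s+vv_x+\nu_x=0,\qquad\nu_s+(\nu v)_x=0,\qquad0\le v_x\le\kappa(s)\equiv\frac2{3(s+\sigma t)} .\tag{19}$$
For $s\le t$, we have $v=0$ and $\nu=c^2$ near the wall, and $\nu=0$ for $x\ge2ct$. The density of this flow is $\nu/U$.

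Define
$$\mathcal E(s)=\Big\langle H+\sum_j\Big[-vJ_j+\Big(\frac{v^2}2-\nu\Big)n_j+\frac{\nu^2}{2U}\Big]\Big\rangle ,$$
where the fields are evaluated on the corresponding site or at the midpoint of the bond. Introduce also
$$K^v=\frac12\sum_j|e^{-iv}b_{j+1}-b_j|^2,\qquad e_j=\frac U2b_j^{\dagger2}b_j^2-\nu n_j+\frac{\nu^2}{2U}.$$
Since $|v|\le2c\to0$, expanding the exponential gives $\mathcal E=\langle K^v+\sum_je_j\rangle+o(E)$.

To differentiate $\mathcal E$, insert Eq. (17) and sum by parts. Replacing differences of the fields by derivatives costs $O(nc^3/L)$. The second difference in $\Pi_j$ contributes $O(nc^3\xi^2/L^2)$, and the umklapp term is $o(nc^3)$ by Eq. (18). By Eq. (19), the coefficients of $J_j$ and $n_j$ become $2vv_x$ and $(\nu-v^2)v_x$. An integration by parts turns $\int\nu\nu_s/U$ into $-\int v_x\nu^2/(2U)$. Altogether,
$$\dot{\mathcal E}=-\sum_jv_x\big\langle|D_j-ivb_j|^2+e_j\big\rangle+o(nc^3).\tag{20}$$

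The term $e_j$ is not positive, but it can be controlled in cells, as in Ref. [17]. Divide $(-L,0]$ and $(0,3ct]$ into cells whose lengths $\ell$ obey $1/n\ll\ell\ll\xi$. This is possible because $U/n\to0$. Drop the positive terms of $K^v$ that join different cells, and gauge away $v$ within each cell.

For a function $\psi$ on a cell and any two sites $x,y$ in it, $|\psi(x)|\le|\psi(y)|+\sqrt\ell\,\|\nabla\psi\|$. Squaring and averaging over $x$ gives, for any $\epsilon>0$,
$$|\psi(y)|^2\ge\frac{\|\psi\|^2}{(1+\epsilon)\ell}-\frac\ell\epsilon\|\nabla\psi\|^2 .$$
If the cell holds $k$ atoms, apply this to every ordered pair, with $y$ the position of the partner and $\epsilon=2U\ell k$. The result is
$$\big(\tfrac12K^v+W\big)_{\rm cell}\ge\frac{Uk(k-1)}{2\ell(1+2U\ell k)} .$$
For $k\le10n\ell$ the right side equals $Uk^2/(2\ell)-o(nc^2\ell)$. For larger $k$ it eventually exceeds $2c^2k$. Completing the square in the first case, we obtain for any constant $0\le\nu\le c^2$ and any $0\le\eta\le1$
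$$\Big(\tfrac12K^v+\sum_je_j\Big)_{\rm cell}\ge\eta c^2\Big|k-\frac{\ell\nu}U\Big|-\Big[\frac{\eta^2}2+o(1)\Big]nc^2\ell .\tag{21}$$

Sum Eq. (21) with $\eta=0$ over the cells, using a weight $0\le f\le1$ that is smooth on the scale $L$. Freezing $f$ and $\nu$ in each cell costs $O(E\ell/L)$, and $e_j\ge0$ beyond the last cell. Hence
$$\Big\langle\tfrac12K^v+\sum_jf_je_j\Big\rangle\ge-o(E).$$
The choice $f=1$ gives $\langle K^v\rangle\le2\mathcal E+o(E)$. The choice $f=v_x/\kappa$, inserted in Eq. (20), then gives
$$\dot{\mathcal E}\le\kappa\,\mathcal E+o(nc^3).$$

Initially there is no current, and the fields differ from $v=0$, $\nu=c^2$ only in a strip of width $4\sigma ct$ of the occupied region. Thus $\mathcal E(0)\le C\sigma E+o(E)$. Since $\exp\int_0^t\kappa\,ds=(1+1/\sigma)^{2/3}$, we obtain
$$\mathcal E(t)\le C\sigma^{1/3}E+o(E),\tag{22}$$
with $C$ independent of $\sigma$.

This estimate controls the whole distribution of the transferred number. Equation (21) holds for each configuration of cell occupations. Summing it with $\eta=\sigma^{1/6}$ and using Eq. (22) gives
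$$\Big\langle\Big|N-N_R-\sum_{j\le0}\frac{\nu(j,t)}U\Big|\Big\rangle\le C\sigma^{1/6}N+o(N).$$
Up to $O(\sigma c)$, $\zeta(x,t)$ equals $-c$ for $x<-ct$ and $x/t$ for $-ct\le x\le0$. Therefore
$$N-\sum_{j\le0}\frac\nu U=nt\int_{-c}^0\Big[1-\frac{(2c-z)^2}{9c^2}\Big]dz+O(\sigma N)+o(N)=\frac8{27}nct+O(\sigma N)+o(N).$$
Taking the limit (2) and then $\sigma\to0$ proves Eq. (3).

If $UL\to\infty$, then Eq. (2) forces $n\to0$, and we can choose $w$ with $\xi^2/L\ll w\ll1/n$. The condensates with sharp and smooth edges then have overlap $[1-O(w/L)]^N\to1$. Since $0\le N_R\le N$ and $It=8\tau N/27$, Eq. (3) carries over to the sharp edge. The same two facts show that the number fluctuations obey $\Delta N_R/\langle N_R\rangle\to0$. This completes the proof of (B).

These scales are within experimental reach. For general hopping, $c=\sqrt{2\tilde tUn}/\hbar$. With $\hbar/\tilde t\approx2.5$ ms as in Ref. [1], $n=1$, and $U=0.05\,\tilde t$, the interaction time is about $50$ ms and Eq. (3) gives about $37$ atoms per second. Our result is asymptotic and does not supply an error bar at these values.

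In conclusion, the absence of a steady current for zero-temperature bosons does not survive repulsive interactions in the continuum. Every such gas, bosonic or fermionic, transfers atoms at a rate bounded away from zero in the thermodynamic limit. On the lattice, a weak on-site repulsion restores a QSSC proportional to $n^{3/2}\sqrt U$. We have not shown that $Q(t)/t$ converges at fixed coupling. Nor have we followed the lattice current beyond the window (2), where umklapp processes may eventually degrade it.

---

[1] C.-C. Chien, M. Zwolak, and M. Di Ventra, Phys. Rev. A **85**, 041601(R) (2012); arXiv:1110.1646.

[2] M. Di Ventra and T. N. Todorov, J. Phys.: Condens. Matter **16**, 8025 (2004).

[3] T. Antal, Z. Rácz, A. Rákos, and G. M. Schütz, Phys. Rev. E **59**, 4912 (1999).

[4] O. A. Castro-Alvaredo, B. Doyon, and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016); M. Collura, A. De Luca, and J. Viti, arXiv:1707.06218.

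[5] S. Peotta, C.-C. Chien, and M. Di Ventra, Phys. Rev. A **90**, 053615 (2014); arXiv:1405.4246.

[6] G. A. El, V. V. Geogjaev, A. V. Gurevich, and A. L. Krylov, Physica D **87**, 186 (1995). For recent work on superfluid dam breaks, see L. M. Farrell *et al.*, arXiv:2609.32232.

[7] A. Ritter, Z. Ver. Dtsch. Ing. **36**, 947 (1892).

[8] B. Doyon, Nucl. Phys. B **892**, 190 (2015); arXiv:1410.0292.

[9] B. Nachtergaele and H.-T. Yau, Commun. Math. Phys. **243**, 485 (2003).

[10] X. Chen, S. Shen, J. Wu, and Z. Zhang, arXiv:2112.14897; J. Chong, S. Shen, and Z. Zhang, arXiv:2409.14812.

[11] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).

[12] M. Lewin, J. Funct. Anal. **260**, 3535 (2011).

[13] H. S. Green, Proc. R. Soc. London A **189**, 103 (1947).

[14] L. Erdős and H.-T. Yau, Adv. Theor. Math. Phys. **5**, 1169 (2001).

[15] Y. Brenier, Commun. Partial Differ. Equ. **25**, 737 (2000); F. Lin and P. Zhang, Arch. Ration. Mech. Anal. **179**, 79 (2006).

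[16] A. Matsumura and K. Nishihara, Japan J. Appl. Math. **3**, 1 (1986); G.-Q. Chen and J. Chen, J. Hyperbolic Differ. Equ. **4**, 105 (2007).

[17] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
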